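\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\QQ}[2]{\mathcal Q(#1,#2)}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{A short proof of explicit reduction for $\SU(2,1;\Z[i])$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group $\Gamma=\SU(2,1;\Z[i])$ acts on the complex hyperbolic plane $D$, which retracts equivariantly onto a $3$-dimensional spine. Yasaki showed that the cells of this spine fall into nine classes. We give a short proof of his theorem that needs no machine computation. We also recover the stabilizers, the cell structure, and his cochain complex for $\Gamma\backslash D$ with arbitrary local coefficients.
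\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be the symmetric space of $\SU(2,1)$, and let $\Gamma=\SU(2,1;\Z[i])$. Every point of $D$ has a finite set of nearest cusps, and the sets that arise in this way are called \emph{strongly admissible}. The points with more than one nearest cusp form the \emph{spine} $D_0$. The main theorem of Yasaki's paper \cite[Theorem~6.6]{Y} says that there are exactly nine $\Gamma$-classes of strongly admissible sets with more than one element, and lists them. They index the cells of $D_0$, from which he computes the cohomology of $\Gamma\backslash D$.

The proof in \cite{Y}, the only one we know of, has four parts. A height estimate that is not sharp leaves pairs of cusps whose inner product has norm $1$, $2$ or $4$. The pairs of norm $4$ are analyzed separately, and the remaining configurations are enumerated. Finally a point is computed for each of the nine candidates and compared with all other cusps. The description of the cells then relies on computer calculations. In related work, Francsics and Lax \cite{FL} and Falbel, Francsics and Parker \cite{FFP} construct fundamental domains for $\Gamma$. Mark and Paupert \cite{MP} and Deraux and Xu \cite{DX} study Picard modular groups by machine, using coverings of $D$ by horoballs.

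In this paper we diagonalize the Hermitian form and use three observations.
\begin{enumerate}
\item The sharp height estimate, which is deduced from the classification in \cite[Proposition~7.2]{Y}, has a short direct proof that includes the case of equality. No analysis of pairs of norm $4$ is then needed.
\item A pair of norm $2$ has only eight common neighbors, and they are permuted cyclically. The enumeration reduces to five subsets of $\Z/8\Z$ and one quadratic equation.
\item Eight of the nine candidates lie in one set of five cusps. The inverse function theorem, applied at a single point, shows that all eight occur.
\end{enumerate}
The construction of the spine, the notion of a $2$-bounded set, the element $\xi$ and the final subdivision are taken from \cite{Y}. Lemma~\ref{lem:level} appears in other forms in \cite{Y,MP}, and the term \emph{level} is from \cite{MP}. The coordinates in Section~\ref{sec:structure} are the usual ones on bisectors and their intersections, due to Mostow and Giraud; see \cite{G}.

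Sections~\ref{sec:prelim} and~\ref{sec:construction} fix notation. Sections~\ref{sec:config}--\ref{sec:admissible} prove the classification, Theorem~\ref{thm:main}, without quoting any result about $\Gamma$. The rest of the paper draws the consequences: the stabilizers in Section~\ref{sec:stab}, the cell structure in Section~\ref{sec:structure}, and the cochain complex of \cite[Theorem~11.1]{Y} in Section~\ref{sec:cohomology}.

\section{Preliminaries}\label{sec:prelim}

Give $L=\Z[i]^3$ the unimodular Hermitian form
\[
\QQ{x}{x'}=\bar x_0x_0'-\bar x_1x_1'-\bar x_2x_2'.
\]
The substitution
\begin{equation}\label{eq:change}
(y_1,y_2,y_3)=\bigl(i(x_0-x_2),\ x_0-x_1-x_2,\ x_0-x_1\bigr)
\end{equation}
is invertible over $\Z[i]$ and turns $\mathcal Q$ into the form $i\bar y_1y_3'-\bar y_2y_2'-i\bar y_3y_1'$ of \cite{Y}. Thus $\Gamma$ is the group of isometries of $L$ of determinant $1$, and $D$ is the set of positive lines in $\C^3$. Since $\det(iI)=-i$, each isometry of $L$ is a unit times a unique element of $\Gamma$, and we identify the two.

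A \emph{cusp} is a primitive isotropic vector of $L$, taken up to units. The cusps correspond to the proper rational parabolic subgroups. The \emph{level} of two distinct cusps $v,v'$ is $|\QQ{v}{v'}|^2$. It is a sum of two squares, and it is not zero because there are no isotropic planes. Call a pair \emph{short} if its level is $1$ and \emph{long} if its level is $2$. A set of cusps is \emph{$2$-bounded} if each of its pairs is short or long.

We will use the following elements of $\Gamma$, acting on column vectors:
\[
\xi=\begin{pmatrix}1+i&-i&0\\1&-1-i&0\\0&0&i\end{pmatrix},\qquad
\iota=-\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix},\qquad
s=\xi\iota\xi^{-1},\qquad t=s\xi^{-1}.
\]
Since $\xi^2=\diag(i,i,-1)$, the element $\xi$ has order $8$. Define cusps $u$, $u'$ and $c_j$, $j\in\Z/8\Z$, by
\[
u=(1,1,0),\quad u'=(1,-i,0),\quad c_{2k}=(1,0,i^k),\quad c_{2k-1}=(1+i,1,i^k).
\]
The first two lines below are read off from the matrices, and they imply the last two:
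\begin{equation}\label{eq:action}
\begin{aligned}
\xi&:\quad u\leftrightarrow u',\quad c_j\mapsto c_{j+1};\\
\iota&:\quad u\leftrightarrow c_0,\quad u'\leftrightarrow c_{-2},\quad c_{-1}\mapsto c_{-1};\\
s&:\quad u\leftrightarrow c_{-1},\quad u'\leftrightarrow c_1,\quad c_0\mapsto c_0;\\
t&:\quad u\mapsto c_1\mapsto c_0\mapsto u.
\end{aligned}
\end{equation}

\section{Construction of the spine}\label{sec:construction}

For a cusp $v$ and $z\in D$, put
\[
h_v(z)=\frac{|\QQ{v}{z}|^2}{\QQ{z}{z}}.
\]
Then $2h_v(z)$ is the squared length of $v$ for the positive definite form
\[
x\longmapsto 2|\QQ{x}{z}|^2/\QQ{z}{z}-\QQ{x}{x}.
\]
The exhaustion function of \cite{Y} is the reciprocal $(2h_v)^{-1/2}$ of this length. Since $L$ is discrete, the family $(h_v)$ is locally finite: on a compact set, only finitely many $h_v$ take a value below a given bound.

Let $M(z)$ be the set of cusps $v$ that minimize $h_v(z)$. For a nonempty set $\I$ of cusps, let $E(\I)\subseteq D$ be the set where the $h_v$ with $v\in\I$ agree, and put
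\[
D(\I)=\{z: M(z)\supseteq\I\},\qquad D'(\I)=\{z: M(z)=\I\}.
\]
The set $D'(\I)$ is open in $E(\I)$. We call $\I$ \emph{strongly admissible} if $D'(\I)\ne\emptyset$. The spine $D_0$ is the union of the $D'(\I)$ with $|\I|>1$.

\begin{lem}\label{lem:level}
For each $z\in D$, the cusps $v$ with $h_v(z)<1$ form a $2$-bounded set.
\end{lem}

\begin{proof}
Apply an isometry of $\C^3$ that takes $z$ to $(1,0,0)$. For isotropic $v,v'$, the Cauchy--Schwarz inequality gives $|\QQ{v}{v'}|\le2|v_0||v_0'|$. So the level is at most $4h_v(z)h_{v'}(z)<4$, and $3$ is not a sum of two squares.
\end{proof}

\section{Configurations of vectors}\label{sec:config}

Table~\ref{tab:sets} defines nine sets of cusps. Its last two columns are established in Section~\ref{sec:stab}.

\begin{table}[ht]
\caption{The nine configurations}\label{tab:sets}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|c|c|}\hline
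Set&Cusps&Long pairs&Stabilizer&Generators\\\hline
$\I^2_1$&$u,c_0$&0&$\Z/4\Z\times\Z/2\Z$&$t^3,\iota$\\
$\I^2_2$&$u,u'$&1&$\Z/8\Z$&$\xi$\\
$\I^3_1$&$u,c_0,c_1$&0&$\Z/12\Z$&$t$\\
$\I^3_2$&$u,c_{-1},c_0$&0&$\mathfrak S_3$&$\iota,s$\\
$\I^3_3$&$u,u',c_0$&1&trivial&\\
$\I^4_1$&$u,u',c_{-1},c_0$&1&trivial&\\
$\I^4_2$&$u,u',c_{-2},c_0$&2&$\Z/2\Z$&$\iota$\\
$\I^5$&$u,u',c_{-2},c_{-1},c_0$&2&$\Z/2\Z$&$\iota$\\
$\I^8$&all $(1,i^k,0)$, $(1,0,i^k)$&8&$\Z/4\Z\wr\Z/2\Z$&$\xi^2,\iota$\\\hline
\end{tabular}
\end{table}

Modulo $1+i$, a cusp reduces to a nonzero vector of $\mathbb F_2^3$ with coordinate sum zero, that is, to $(1,1,0)$, $(1,0,1)$ or $(0,1,1)$. Call this vector its \emph{color}, as for the vertices of the Farey tessellation. Two cusps have even level exactly when they have the same color.

\begin{lem}\label{lem:pairs}
The group $\Gamma$ is transitive on cusps, on ordered short pairs, and on ordered long pairs. For such a pair $(v,v')$ there is an orthogonal splitting $L=L'\oplus\Z[i]\nu$ with $v,v'\in L'$ and $\QQ{\nu}{\nu}=-1$. The stabilizer of the ordered pair is generated by the reflection that fixes $L'$ pointwise and sends $\nu$ to $i\nu$.
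\end{lem}

\begin{proof}
Multiply $v'$ by a unit so that $d=\QQ{v}{v'}$ is $1$ or $1+i$. In the second case $v$ and $v'$ have the same color. So in both cases $x=(v'-v)/d$ lies in $L$, and $\QQ{v}{x}=1$. The span $L'$ of $v$ and $x$ has Gram determinant $-1$. It therefore splits off, and its complement is spanned by a vector $\nu$ of norm $-1$. The Gram matrix of the basis $v,x,\nu$ depends only on $d$, which gives transitivity on pairs. An isometry that fixes both cusps multiplies $v$ and $v'$ by the same unit, which gives the stabilizer.

It remains to see that every cusp $v$ belongs to a short pair. As $L$ is unimodular, there is $x\in L$ with $\QQ{v}{x}=1$, and we obtain $\nu$ as before. After replacing $x$ by $x+\nu$ if necessary, $\QQ{x}{x}=2k$ is even. Then $(v,x-kv)$ is a short pair.
\end{proof}

\begin{lem}\label{lem:eight}
The cusps that form a $2$-bounded triple with $u$ and $u'$ are the eight $c_j$. The level of $c_j,c_{j+k}$ is $1,2,5,4$ for $k=1,2,3,4$ respectively.
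\end{lem}

\begin{proof}
Let $x$ be such a cusp. Its products with $u$ and $u'$ are $x_0-x_1$ and $x_0-ix_1$. If $x$ had the color of $u$, then $x_0$ and $x_1$ would each be $1$ or $i$ modulo $2$, and one of the products would be divisible by $2$. Hence both products are units. Scale $x$ so that $x_0-x_1=1$. Then $1+(1-i)x_1$ is a unit, so $x_1\in\{0,-i,-1,-1-i\}$. Isotropy says that $|x_2|^2=1+2\Re x_1$. Thus $x_1\in\{0,-i\}$ and $x_2$ is a unit, and these solutions are the $c_j$.

The products of $c_0$ with $c_1,c_2,c_3,c_4$ are $1$, $1-i$, $2+i$, $2$. Now apply $\xi^j$.
\end{proof}

\begin{prop}\label{prop:config}
Every $2$-bounded set with more than one element is $\Gamma$-conjugate to exactly one of the first eight sets of Table~\ref{tab:sets}. Every $2$-bounded set is conjugate to a subset of $\I^5$.
\end{prop}

\begin{proof}
If the set contains a long pair, we may take that pair to be $\{u,u'\}$. The other members are then $c_j$ whose indices differ by $\pm1$ or $\pm2$ in $\Z/8\Z$. Up to a power of $\xi$, the set of indices is
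\[
\emptyset,\quad\{0\},\quad\{-1,0\},\quad\{-2,0\}\quad\text{or}\quad\{-2,-1,0\}.
\]
These give $\I^2_2$, $\I^3_3$, $\I^4_1$, $\I^4_2$ and $\I^5$.

If there is no long pair, the colors are distinct, so there are two or three cusps. A short pair is conjugate to $\I^2_1$. In a triple, scale two members so that $\QQ{v}{v'}=1$. The third can be written $v+\mu v'+\lambda\nu$, where $\mu$ is a unit and $|\lambda|^2=2\Re\mu$. It is therefore
\begin{equation}\label{eq:third}
v\pm iv'\qquad\text{or}\qquad v+v'+i^k(1+i)\nu .
\end{equation}
The isometry that exchanges $v$ and $v'$ and fixes $\nu$ interchanges the first two cusps, and the reflection permutes the other four cyclically. So there is one class of linearly dependent triples and one of independent triples. They are represented by $\I^3_1$, where $c_1=u+ic_0$, and by $\I^3_2$.

The eight sets are distinguished by cardinality, number of long pairs, and linear dependence. Seven of them lie in $\I^5$, and so does $\xi^{-1}\I^3_1$.
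\end{proof}

The same invariants show that our names agree with those of \cite{Y}. In the coordinates \eqref{eq:change}, number the vectors
\begin{gather*}
(1,0,0),\quad(0,0,1),\quad(1,0,1),\quad(i,1+i,1),\\
(1+i,1+i,1),\quad(-1,-1+i,1+i),\quad(i,1+i,1+i)
\end{gather*}
from $1$ to $7$. In the order of Table~\ref{tab:sets}, the first eight representatives in \cite{Y} are $12$, $17$, $123$, $124$, $125$, $1234$, $1256$, $12345$. Among the pairs occurring in them, $16$, $17$, $25$, $34$ are long and the rest are short. The triple $123$ is dependent and $124$ is not. The ninth representative is exactly the image of $\I^8$ under \eqref{eq:change}.

\section{Reduction theory}\label{sec:reduction}

Let $p=(1,0,0)\in D$. Since $h_v(p)=|v_0|^2$, the minimum at $p$ is $1$, and $M(p)=\I^8$.

\begin{prop}\label{prop:cover}
If $z\in D$ is not in $\Gamma p$, then $h_v(z)<1$ for some cusp $v$.
\end{prop}

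\begin{proof}
Suppose that $h_v(z)\ge1$ for all $v$. By Lemma~\ref{lem:pairs} we may assume $u\in M(z)$. Normalize $\QQ{u}{z}=1$ and write
\[
z=(1+\zeta,\zeta,\eta),\qquad \zeta=\alpha+i\beta,\qquad \eta=a+ib.
\]
Our assumptions say that $|\QQ{v}{z}|\ge1$ for every cusp $v$, and that
\begin{equation}\label{eq:height}
0<\QQ{z}{z}=1+2\alpha-|\eta|^2\le1.
\end{equation}
The rotation $\eta\mapsto i\eta$ and the Heisenberg translations
\[
(\zeta,\eta)\longmapsto\bigl(\zeta+\bar\lambda\eta+\tfrac12|\lambda|^2+ik,\ \eta+\lambda\bigr),\qquad \lambda\in(1+i)\Z[i],\ k\in\Z,
\]
come from isometries of $L$ fixing $u$. Using them, we arrange that $|b|\le a\le1-|b|$ and $|\beta|\le\frac12$. For the cusps $(1,\pm i,0)$ and $(1-ik,-ik,1)$, the inequalities $|\QQ{v}{z}|\ge1$ read
\begin{gather}
|\beta|(1-|\beta|)\le\alpha(1+\alpha),\label{eq:one}\\
(1+\alpha-a)^2+(\beta-b+k)^2\ge1\qquad(k\in\Z).\label{eq:two}
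\end{gather}
Note that $1+\alpha-a=\frac12\bigl(\QQ{z}{z}+|1-\eta|^2\bigr)$ is positive.

If $a\ge\frac14$, then $|1-\eta|^2\le(1-a)^2+\min(a,1-a)^2\le\frac58$, so $1+\alpha-a\le\frac{13}{16}$. For a suitable $k$, the left side of \eqref{eq:two} is then at most $(\frac{13}{16})^2+\frac14<1$.

Hence $a<\frac14$. By \eqref{eq:height}, $-\frac12<\alpha\le a^2\le a/4$. Now \eqref{eq:one} gives $\alpha\ge0$ and $|\beta|\le4\alpha\le a$. So \eqref{eq:two} with $k=0$ gives
\[
1\le\bigl(1-\tfrac34a\bigr)^2+(2a)^2=1-\tfrac1{16}\,a\,(24-73a).
\]
This forces $a=0$. Then $b=\alpha=\beta=0$, and $z=p$.
\end{proof}

\section{Admissible sets}\label{sec:admissible}

Write the points of $D$ as $z=(1+i,\,1-z_1,\,1-z_2)$. Then
\[
\QQ{z}{z}=2-|1-z_1|^2-|1-z_2|^2,
\]
so $\Re(z_1+z_2)>0$ on $D$. For the cusps $v=u,u',c_0,c_{-2},c_{-1}$ of $\I^5$, the functions $|\QQ{v}{z}|^2$ are
\begin{equation}\label{eq:five}
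g_1,g_2=|z_1\pm i|^2,\qquad g_3,g_4=|z_2\pm i|^2,\qquad g_5=|z_1+z_2|^2.
\end{equation}
The first four agree exactly when $z_1=z_2\in\R$. All five agree at just one point $o$, given by $z_1=z_2=1/\sqrt3$.

\begin{thm}\label{thm:main}
A nonempty set of cusps is strongly admissible if and only if it is $2$-bounded or $\Gamma$-conjugate to $\I^8$. Consequently the strongly admissible sets with more than one element form exactly nine $\Gamma$-classes, represented by
\[
\I^2_1,\ \I^2_2,\ \I^3_1,\ \I^3_2,\ \I^3_3,\ \I^4_1,\ \I^4_2,\ \I^5,\ \I^8.
\]
\end{thm}

\begin{proof}
The points of $\Gamma p$ give the conjugates of $\I^8$. At any other point, $M(z)$ is $2$-bounded by Proposition~\ref{prop:cover} and Lemma~\ref{lem:level}. By Proposition~\ref{prop:config}, it remains to realize every nonempty subset of $\I^5$.

At $o$ we have $g_j=\frac43$ and $\QQ{z}{z}>\frac32$. So on a neighborhood of $o$, we have $h_v<1$ for all $v\in\I^5$. A $2$-bounded set has at most five elements, so by Lemma~\ref{lem:level} every other cusp has $h_v\ge1$ there. On this neighborhood, $M(z)$ therefore records which of $g_1,\dots,g_5$ are smallest.

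The differentials $dg_1,\dots,dg_4$ at $o$ are $\frac2{\sqrt3}\,d\Re z_j\pm2\,d\Im z_j$ for $j=1,2$. They form a basis, and $dg_5$ is their sum. In this basis the four differences $dg_j-dg_5$ have determinant $1-4\ne0$. Hence $(g_1-g_5,\dots,g_4-g_5)$ maps every neighborhood of $o$ onto a neighborhood of $0$ in $\R^4$. Each nonempty subset of $\{g_1,\dots,g_5\}$ is thus the set of smallest functions at some point near $o$.
\end{proof}

\section{Stabilizers}\label{sec:stab}

For a strongly admissible set $\I$, the stabilizer $\Stab(\I)\subset\Gamma$ is also that of $D'(\I)$.

\begin{prop}\label{prop:stab}
The stabilizers and their generators are as in Table~\ref{tab:sets}.
\end{prop}

\begin{proof}
We use \eqref{eq:action} throughout. By Lemma~\ref{lem:pairs}, $\Stab(\I^2_2)$ has order $8$, so it is $\gen{\xi}$. No nontrivial translation of $\Z/8\Z$ preserves $\{0\}$, $\{-1,0\}$, $\{-2,0\}$ or $\{-2,-1,0\}$. So the stabilizers of $\I^3_3$, $\I^4_1$, $\I^4_2$ and $\I^5$ meet $\gen{\xi}$ trivially. The first two of these sets have one long pair. The last two have two long pairs, which $\iota$ exchanges. This settles these four cases.

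Let $Z\cong\Z/4\Z$ be the group of reflections fixing $u$ and $c_0$. It commutes with $\iota$, so $\Stab(\I^2_1)=Z\times\gen{\iota}$. By \eqref{eq:third}, no nontrivial element of $Z$ fixes $c_{-1}$. Hence $\Stab(\I^3_2)$ embeds in $\mathfrak S_3$, and it contains the two transpositions $\iota$ and $s$.

The cusp $c_1$ is fixed by $Z$ but not by $\iota$, and $t$ permutes $\I^3_1$ cyclically. So $\Stab(\I^3_1)$ has order $12$, and $3$ divides the order of $t$. The element $t^{-1}$ is conjugate to $\xi\iota$, whose trace $-1-i$ is not a sum of sixth roots of unity. Thus $t$ has order $12$, and $Z=\gen{t^3}$.

Finally, $|x_0-i^kx_j|$ is independent of $k$ at a point $x\in D$ only if $x_j=0$, so $E(\I^8)=\{p\}$. The stabilizer of $p$ is the unitary group of the standard lattice $\Z[i]^2$. This is the monomial group $\gen{\xi^2,\iota}$ of order $32$.
\end{proof}

\section{Structure of the spine}\label{sec:structure}

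\subsection{Cell structure}
One argument handles both $3$-cells.

\begin{prop}\label{prop:ball}
Let $\I=\{v,v'\}$ be a short or long pair. There is a homeomorphism from $D(\I)$ onto a compact convex body $K\subset\R^3$ which takes $D'(\I)$ to the interior and makes the action of $\Stab(\I)$ linear.
\end{prop}

\begin{proof}
Multiply $v'$ by a complex number of modulus one so that $\QQ{v}{v'}=\delta\in\{1,\sqrt2\}$. Put
\[
z_\theta=(e^{i\theta}v+e^{-i\theta}v')/\delta,\qquad N=\QQ{z_\theta}{z_\theta}=2\cos(2\theta)/\delta .
\]
The points of $E(\I)$ are uniquely of the form $z=z_\theta+\eta\nu$ with $|\theta|<\pi/4$ and $|\eta|^2<N$. The stabilizer acts by maps $(\theta,\eta)\mapsto(\pm\theta,\omega\eta)$ with $|\omega|=1$. As $|\QQ{v}{z}|=1$, the set $D(\I)$ is cut out by the inequalities $|\QQ{x}{z}|\ge1$ for the cusps $x\notin\I$. By Proposition~\ref{prop:cover}, its points satisfy $|\eta|^2\le N-1$. Write $x=x'+\lambda\nu$ with $x'\in L'$, so that
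\[
\QQ{x}{z}=A-\bar\lambda\eta,\qquad A=\QQ{x'}{z_\theta}.
\]

Suppose first that $\lambda=0$. If $N>1$ and $|A|\le1$, then Lemma~\ref{lem:level} at $z_\theta$ shows that the dependent triple $\{v,v',x\}$ is $2$-bounded. By Lemma~\ref{lem:eight} and \eqref{eq:third}, $\delta=1$ and $x=v\pm iv'$. For these two cusps, $|A|^2=2\pm2\sin2\theta$. Put $\theta_0=\pi/12$ if $\delta=1$. If $\delta=\sqrt2$, put $\theta_0=\pi/8$, which is where $N=1$. Then $D(\I)$ lies in the convex body
\[
K=\{(\theta,\eta):\ |\theta|\le\theta_0,\ |\eta|^2\le N-1\},
\]
and the inequalities with $\lambda=0$ hold on $K$, strictly for $|\theta|<\theta_0$.

Now let $\lambda\ne0$. Since $L'$ has signature $(1,1)$ and $\QQ{x'}{x'}=|\lambda|^2$, we have $|A|^2\ge|\lambda|^2N$. So the inequality for $x$ is strict at $\eta=0$ when $N>1$. Take $(\theta,\eta)\in K$ with $\eta\ne0$. At the point $z_\theta+\rho\eta\nu$, the least of the squared products with the four cusps $x'+i^k\lambda\nu$ is
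\[
|A|^2-2\rho|A||\lambda\eta|\cos\phi+\rho^2|\lambda\eta|^2
\]
for a fixed angle $|\phi|\le\pi/4$. This is strictly decreasing for $0\le\rho\le1$, because $|\eta|^2\le N-1\le N/2$ gives $|\lambda\eta|\le|A|/\sqrt2\le|A|\cos\phi$.

Thus $D(\I)=\{|\theta|\le\theta_0,\ |\eta|\le R(\theta,\arg\eta)\}$ for some function $R$, and the inequalities with $\lambda\ne0$ are strict for $|\eta|<R$. By local finiteness, strictness persists at nearby points. So $R$ is positive where $N>1$, and it is lower semicontinuous. It is upper semicontinuous because $D(\I)$ is closed. Multiplying $\eta$ by $\sqrt{N-1}/R$, and fixing the points where $N=1$, gives the required homeomorphism.
\end{proof}

\begin{thm}\label{thm:cells}
The sets $D(\I)$, for $\I$ strongly admissible and $|\I|>1$, are the closed cells of a regular cell structure on $D_0$. The representative cells are as follows.
\begin{enumerate}
\item $D(\I^5)=\{o\}$ and $D(\I^8)=\{p\}$.
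\item $D(\I^4_1)$ is an arc $[o,\xi o]$, and $D(\I^4_2)$ is an arc $[p,o]$.
\item $D(\I^3_3)$ is a quadrilateral $(p,o,\xi o,\xi^2o)$. The cells $D(\I^3_1)$ and $D(\I^3_2)$ are a dodecagon and a hexagon, with all sides conjugate to $D(\I^4_1)$.
\item $D(\I^2_1)$ is a $3$-ball bounded by two dodecagons, four hexagons and sixteen quadrilaterals. The cell $D(\I^2_2)$ is a $3$-ball bounded by eight quadrilaterals.
\end{enumerate}
\end{thm}

\begin{proof}
We have already seen (1). Each $D(\I)$ is compact by Proposition~\ref{prop:ball}, and $S=D(\I)\setminus D'(\I)$ is the union of the $D(\J)$ with $\J\supsetneq\I$ strongly admissible.

Let $|\I|$ be $3$ or $4$, and put $k=5-|\I|$. We claim that $E(\I)$ is homeomorphic to an open subset of $\R^k$. By \eqref{eq:five}, $E(\I^4_2)$ is open in the line $z_1=z_2\in\R$, and $E(\I^4_1)$ is open in the two disjoint lines $z_1\in\R$, $z_2+i=e^{\pm2\pi i/3}(z_1-i)$. The set $E(\I^3_1)$ is a disc $\theta=\text{constant}$ in the coordinates above. For an independent triple $\{v,v',v''\}$, the ratios $\QQ{v'}{z}/\QQ{v}{z}$ and $\QQ{v''}{z}/\QQ{v}{z}$ are coordinates on $D$. Since $|\theta|<\pi/4$ for each pair, they identify $E(\I)$ with an open subset of a product of two open half circles. This proves the claim.

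Now $D'(\I)$ is nonempty, bounded, and both open and closed in $\R^k\setminus S$. So if $S$ is a $(k-1)$-sphere, then $D'(\I)$ is its inside, and $D(\I)$ is a closed $k$-ball. For $k=2$ this is the Jordan--Schoenflies theorem. It remains to identify $S$.

The group $\Stab(\I^8)$ is transitive on the long pairs of $\I^8$. So the conjugates of $\I^8$ containing $\{u,u'\}$ form the $\gen{\xi}$-orbit $\{\I^8,\xi\I^8\}$. With Lemma~\ref{lem:eight}, this shows that the strongly admissible sets properly containing $\{u,u'\}$ correspond to the vertices, edges and faces of a square antiprism. Its vertices are the $c_j$, its triangles are the $c_jc_{j+1}c_{j+2}$, and its squares are $c_0c_2c_4c_6$ and $c_1c_3c_5c_7$. This gives (2) and the descriptions of $D(\I^3_3)$ and $D(\I^2_2)$.

Let $\I$ be $\I^3_1$ or $\I^3_2$. It has three colors, so it lies in no conjugate of $\I^4_2$ or $\I^8$. The set $\I^4_1$ has trivial stabilizer and contains exactly one conjugate of $\I$. Hence $\Stab(\I)$ permutes the arcs of $S$ simply transitively. Each vertex of $S$ is obtained by adding two cusps to $\I$, so it lies on exactly two arcs. Thus $S$ is a disjoint union of circles. For $\I^3_1$, the generator $t$ sends one end of $[\xi^2o,\xi o]$ to the other. For $\I^3_2$, the generators $\iota$ and $s$ each fix one end of $[o,\xi o]$. In both cases $\Stab(\I)$ preserves a component of $S$. So $S$ is one circle, with $12$ or $6$ arcs respectively.

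Finally, if $\J$ contains $\ell$ conjugates of $\I$, then by orbit counting $D(\I)$ has
\[
\ell\,|\Stab(\I)|/|\Stab(\J)|
\]
faces of the class of $\J$. This determines all incidence numbers. For the $2$-dimensional faces of $D(\I^2_1)$ it gives $3\cdot8/12=2$, $3\cdot8/6=4$ and $2\cdot8=16$.
\end{proof}

The last number agrees with the text of \cite[Section~9]{Y}; the entry $12$ in the incidence table there should read $16$.

\subsection{The subdivision}
We now subdivide so that each cell is fixed pointwise by its stabilizer. A finite group of homeomorphisms of a closed disc is conjugate to a subgroup of $\mathrm O(2)$; this is Ker\'ekj\'art\'o's theorem, see \cite{K}. By this and Proposition~\ref{prop:ball}, each of $D(\I^3_1)$, $D(\I^3_2)$, $D(\I^2_1)$, $D(\I^2_2)$ is equivariantly the cone on its boundary. Call the cone points $m$, $q$, $n$, $r$ respectively. Coning cuts the dodecagon and the hexagon into triangles. It cuts $D(\I^2_2)$ into eight translates of the pyramid $Y$ with base $D(\I^3_3)$.

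To subdivide $D(\I^2_1)$, put
\[
o_1=o,\quad o_2=\xi o,\quad o_3=\xi^2o,\quad o_4=so,\quad o_5=s\iota\xi o,\quad o_6=tso,\quad p'=t^3p.
\]
The definitions of $s$ and $t$ give $t\xi=s$, $ts\xi=s\iota$ and $t^3=ts\iota\xi^{-2}$. From these we read off four pieces of the boundary of $D(\I^2_1)$:
\begin{itemize}
\item the quarter $(m,o_3,o_2,o_4,o_6)$ of the dodecagon, along which $t$ moves each $o_j$ to the next one listed;
\item the half $(q,o_1,o_2,o_4,o_5)$ of the hexagon, whose outer sides are $[o_1,o_2]$ and its images under $s$ and $s\iota$;
\item the quadrilateral $D(\I^3_3)=(p,o_1,o_2,o_3)$;
\item its image $(p',o_6,o_4,o_5)$ under $ts$, which carries the other short pair $\{u',c_0\}$ of $\I^3_3$ to $\I^2_1$.
\end{itemize}
Let $\Omega$ be their union. Two faces with a common side meet only in that side, since $D(\I)\cap D(\J)=D(\I\cup\J)$. Also $p'\ne p$, since $p$ is not in the span of $u$ and $c_0$. So $\Omega$ is a disc.

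The group $\gen{t^3,\iota}$ is transitive on the two dodecagons and on the four hexagons, and the two quadrilaterals represent its two free orbits. So the eight translates of $\Omega$ tile the boundary of $D(\I^2_1)$. The boundary of $\Omega$ consists of three paths: $(m,o_3,p)$, its image under $t^3$, and $(p,o_1,q,o_5,p')$, which $\iota$ fixes. Along these paths $\Omega$ meets $t^{-3}\Omega$, $t^3\Omega$ and $\iota\Omega$, so the tiling is an octahedron. Cone this octahedron to $n$, and let $X$ be the cone on $\Omega$.

Transport these subdivisions by $\Gamma$. The vertices are then represented by $m,n,o,p,q,r$, with stabilizers
\[
\gen{t},\quad\gen{t^3,\iota},\quad\gen{\iota},\quad\gen{\xi^2,\iota},\quad\gen{\iota,s},\quad\gen{\xi}.
\]
The other cells are represented in Table~\ref{tab:cells}. The stabilizer of a new cell lies in that of its cone point, and in every case it fixes the cell pointwise. Each edge and polygon is oriented by the order of its vertices. The signs in $\partial X$ and $\partial Y$ are determined, up to an overall choice, by $\partial\partial=0$.

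\begin{table}[ht]
\caption{Representative cells of the subdivision}\label{tab:cells}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|l|}\hline
Cell&Stabilizer&Boundary\\\hline
$e_1=[m,o_3]$&$1$&$\xi^2o-m$\\
$e_2=[q,o_2]$&$\gen{s}$&$\xi o-q$\\
$e_3=[q,o_1]$&$\gen{\iota}$&$o-q$\\
$e_4=[o_1,o_2]$&$1$&$\xi o-o$\\
$e_5=[p,o_1]$&$\gen{\iota}$&$o-p$\\
$e_6=[n,p]$&$\gen{\iota}$&$p-n$\\
$e_7=[n,m]$&$\gen{t^3}$&$m-n$\\
$e_8=[r,p]$&$\gen{\xi^2}$&$p-r$\\
$e_9=[r,o_1]$&$1$&$o-r$\\\hline
$F_1=(m,o_2,o_3)$&$1$&$(t-1)e_1+\xi e_4$\\
$F_2=(q,o_2,o_1)$&$1$&$e_2-e_3-e_4$\\
$F_3=(p,o_1,o_2,o_3)$&$1$&$(1+\xi)e_4+(1-\xi^2)e_5$\\
$F_4=(n,p',o_5,q,o_1,p)$&$\gen{\iota}$&$-s\iota e_2+e_3+(s\iota\xi-1)e_5+(t^3-1)e_6$\\
$F_5=(n,m,o_3,p)$&$1$&$e_1-\xi^2e_5-e_6+e_7$\\
$F_6=(r,o_1,p)$&$1$&$-e_5-e_8+e_9$\\
$F_7=(r,o_1,o_2)$&$1$&$e_4+(1-\xi)e_9$\\\hline
$X$&$1$&$(1+t+t^2)F_1+(-1+s-s\iota)F_2$\\
&&$\quad{}-(1+ts)F_3-F_4+(1-t^3)F_5$\\
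$Y$&$1$&$-F_3+(\xi^2-1)F_6+(1+\xi)F_7$\\\hline
\end{tabular}
\end{table}

\section{Cohomology}\label{sec:cohomology}

Let $E$ be any $\Gamma$-module. Let $\E$ be the sheaf on $\Gamma\backslash D$ whose sections over $U$ are the locally constant equivariant maps from the preimage of $U$ to $E$.

\begin{thm}\label{thm:cohomology}
The groups $H^*(\Gamma\backslash D;\E)$ are the cohomology groups of the complex $0\to C^0\to C^1\to C^2\to C^3\to0$ with
\begin{align*}
C^0&=E^{t}\oplus E^{\gen{t^3,\iota}}\oplus E^{\iota}\oplus E^{\gen{\xi^2,\iota}}\oplus E^{\gen{\iota,s}}\oplus E^{\xi},\\
C^1&=E\oplus E^{s}\oplus E^{\iota}\oplus E\oplus E^{\iota}\oplus E^{\iota}\oplus E^{t^3}\oplus E^{\xi^2}\oplus E,\\
C^2&=E\oplus E\oplus E\oplus E^{\iota}\oplus E\oplus E\oplus E,\\
C^3&=E\oplus E.
\end{align*}
The summands are indexed by $m,n,o,p,q,r$ and the cells of Table~\ref{tab:cells}. The differentials are given by the last column of that table, with each cell replaced by the corresponding component of the cochain.
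\end{thm}

\begin{proof}
Small balls in $D$ contract equivariantly to their centers. So the equivariant singular cochains with values in $E$ sheafify to a fine resolution of $\E$, and $H^*(\Gamma\backslash D;\E)$ is the Bredon cohomology of $D$ with coefficients $\Gamma/H\mapsto E^H$. Bredon cohomology is invariant under equivariant homotopy equivalence. On a cell complex whose cells are fixed pointwise by their stabilizers, it is computed by the equivariant cellular cochains \cite{B,I}. As for every group of $\Q$-rank one, $D_0$ is an equivariant deformation retract of $D$ \cite{Yrank}. An equivariant cochain on the subdivision of $D_0$ amounts to an invariant vector for each representative cell, and its coboundary is its value on the boundary.
\end{proof}

This is the complex of \cite[Theorem~11.1]{Y}, term by term. Under \eqref{eq:change} our $\xi$ is the matrix of that name in \cite{Y}, and in terms of the matrices $\epsilon,w,\sigma,\tau$ used there,
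\begin{gather*}
\iota=\epsilon w,\qquad s=\sigma\epsilon w\sigma^{-1},\qquad t=\tau\epsilon w,\qquad t^3=\epsilon,\\
s\iota s=\sigma\epsilon^2,\qquad ts=\tau\sigma\epsilon w^{-1},\qquad s\iota\xi=\tau\sigma w\tau\sigma^{-1}.
\end{gather*}
Here $s\iota$ and $s\iota s$ agree on $E^s$. The numerical results of \cite{Y} are evaluations of this complex on particular modules, and we do not repeat them.

\end{document}
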